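\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{{\mathcal{X}_\sigma}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stability for the Navier--Stokes system]{A short proof of the $L^2$-asymptotic stability\\ of mild solutions\\ to the Navier--Stokes system in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karch, Pilarczyk and Schonbek proved that a Navier--Stokes flow in $\R^3$ which is small in the sense of a Hardy-type inequality is asymptotically stable under $L^2$-perturbations of any size. We give a short proof of their theorem under the same hypotheses, including the existence of a solution with the strong energy inequality. The decay of the perturbation $w$ follows by testing its equation on $[0,t]$ with the time-independent field $w(t)$.

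\medskip
\noindent{\it Mathematics Subject Classification:} 35Q30; 35B40; 76D05.

\noindent{\it Keywords:} Navier--Stokes equations; weak solutions; strong energy inequality; asymptotic stability.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the Navier--Stokes system
\begin{align}
u_t-\Delta u+(u\cdot\nabla)u+\nabla p&=F,\qquad (x,t)\in\R^3\times(0,\infty),\label{NS1}\\
\dv u&=0,\label{NS2}\\
u(x,0)&=u_0(x),\label{NS3}
\end{align}
in which the force $F$ and the datum $u_0$ are given, and the velocity $u$ and the pressure $p$ are unknown.

Two kinds of global solutions are classical. The weak solutions of Leray \cite{L} have finite energy and arbitrary size. Mild solutions are global when the data are small in a scale-invariant space; they may have infinite energy and need not decay. Karch, Pilarczyk and Schonbek \cite{KPS} connected the two classes. They showed that if $V$ is a small solution of the second kind and $w_0\in L^2$ is any solenoidal field, then the datum $V(0)+w_0$ gives rise to a solution $V+w$ with $\|w(t)\|_2\to0$ as $t\to\infty$.

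For $V=0$ this decay is due to Kato \cite{Kato} and Masuda \cite{M}, and rates were obtained by Schonbek's Fourier splitting \cite{S}. Karch and Pilarczyk \cite{KP} treated the stationary Landau solutions by means of an analytic semigroup. For time-dependent $V$, the proof in \cite{KPS} uses a Galerkin scheme in a solenoidal wavelet basis, a family of generalized energy inequalities, and the Fourier splitting of \cite{ORS}. Two other proofs of the decay are available when $V$ is sufficiently small in $L^\infty(0,\infty;L^{3,\infty})$. Hishida and Schonbek \cite{HS} use $L^q$--$L^r$ estimates for the linearized evolution operator, which also give rates. Bradshaw and Palmer \cite{BP} use eventual regularity and a small-data theory in $L^{3,\infty}$.

The purpose of this note is to prove the theorem of \cite{KPS} without these tools. Testing the equation for $w$ on $[0,t]$ with the fixed field $w(t)$ gives
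\begin{equation}\label{idea}
\|w(t)\|_2^2\le\langle w_0,w(t)\rangle+C\sqrt t\,\|\nabla w(t)\|_2\qquad\text{for almost all }t\ge1 .
\end{equation}
Since $\|\nabla w\|_2^2$ is integrable on $(0,\infty)$ and $1/t$ is not, the right-hand side tends to zero along a sequence of times. The strong energy inequality then gives the full limit. This is the whole decay argument, and it applies to every weak solution with the strong energy inequality. The rest of the note constructs such a solution.

We do not know of an earlier use of \eqref{idea}, but the other ingredients have precedents. The passage from a sequence of times to the full limit is as in \cite{Kato,M}. A linear counterpart of the decay statement is the homogeneous Lions embedding of Auscher, Monniaux and Portal \cite[Sec.~3.1]{AMP}. The construction follows Leray's plan of mollifying the nonlinearity and bounding the energy at spatial infinity. The linear part is handled by the theorem of J.-L.~Lions, as in \cite{HS}. Cutting off a vector potential and selecting a good annulus are standard devices.

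\subsection*{Notation}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\R^3)$. The brackets $\langle\cdot,\cdot\rangle$ denote the $L^2$ inner product and the dualities extending it.
\item The subscript $\sigma$ marks spaces of divergence-free fields, and $\dot H^1_\sigma=\{g\in L^6:\nabla g\in L^2,\ \dv g=0\}$. The Leray projection $\P$ satisfies $\|\nabla\P g\|_2\le\|\nabla g\|_2$.
\item $B_R$ is the ball of radius $R$ centered at $0$. We fix $\theta\in C_c^\infty(B_2)$ with $0\le\theta\le1$ and $\theta=1$ on $B_1$, and put $\theta_R=\theta(\cdot/R)$ and $\chi_R=1-\theta_R$.
\item We fix a radial $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and put $\rho_r=r^{-3}\rho(\cdot/r)$ and $J_nf=\rho_{1/n}*f$.
\item Constants $C$ depend at most on $\|w_0\|_2$ and on the number $\delta$ in \eqref{small}. Further dependence is shown by a subscript.
\end{itemize}

\section{Statement of the problem and main results}

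Let $V$ be a global distributional solution of \eqref{NS1}--\eqref{NS3} with force $F$ and datum $V_0$. Let $\X$ be a Banach space of locally integrable solenoidal fields, continuously embedded in the distributions. The hypotheses are those of \cite{KPS}.
\begin{itemize}
\item[{\it i)}] $V$ is bounded and weakly continuous in time:
\begin{equation}\label{cont}
V\in C_w([0,\infty),\X).
\end{equation}
\item[{\it ii)}] There is $K>0$ such that, for all $t>0$ and $g,h\in\dot H^1_\sigma$, the following Lebesgue integral exists and satisfies
\begin{equation}\label{hardy}
\Big|\int_{\R^3}(g\cdot\nabla)h\cdot V(t)\ud x\Big|\le K\sup_{\tau>0}\|V(\tau)\|_{\X}\,\|\nabla g\|_2\|\nabla h\|_2 .
\end{equation}
\item[{\it iii)}] $V$ is small:
\begin{equation}\label{small}
\delta:=K\sup_{\tau>0}\|V(\tau)\|_{\X}<1 .
\end{equation}
\end{itemize}

\begin{rem}\label{rem:b}
Put $\bb(f,g,h)=\int_{\R^3}(f\cdot\nabla)g\cdot h\ud x$. This form is antisymmetric in $(g,h)$ when $\dv f=0$. Hypothesis \eqref{hardy} bounds $\bb(g,h,V)$. The weak formulation below also contains the transport term $\bb(V,g,h)$, for which one needs
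\begin{equation}\label{transport}
|\bb(V(t),g,h)|\le C\|\nabla g\|_2\|\nabla h\|_2 .
\end{equation}
This is just the Schwarz inequality if $\|\,|V(t)|\,h\|_2\le C\|\nabla h\|_2$, as is the case for all the spaces in \cite[Thm.~3.1]{KPS}. The bound \eqref{transport} is used in \cite{KPS} without a separate proof. In order to add no hypothesis, we deduce it from \eqref{hardy} in Lemma~\ref{lem:transport}, for $g,h\in C_c^\infty$. The term $\bb(V(t),g,h)$ is then defined on $H^1\times H^1$ by continuity.
\end{rem}

The next two statements are Theorems 2.4 and 2.5 of \cite{KPS}.

\begin{theorem}[Existence of weak solutions]\label{main1}
Assume \eqref{cont}--\eqref{small} and let $w_0\in L^2_\sigma$. Problem \eqref{NS1}--\eqref{NS3} with force $F$ and datum $u_0=V_0+w_0$ has a global distributional solution $u=V+w$, where $w$ is a weak solution in the sense of Definition~\ref{def}.
\end{theorem}

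\begin{theorem}[Asymptotic behavior of weak solutions]\label{main2}
The solution in Theorem~\ref{main1} can be chosen so that $\|u(t)-V(t)\|_2\to0$ as $t\to\infty$.
\end{theorem}

The perturbation $w=u-V$ should solve
\begin{equation}\label{pert}
\begin{gathered}
w_t-\Delta w+(w\cdot\nabla)w+(w\cdot\nabla)V+(V\cdot\nabla)w+\nabla\pi=0,\\
\dv w=0,\qquad w(0)=w_0 .
\end{gathered}
\end{equation}
We collect the linear terms in the form
\[
a_t(g,h)=\langle\nabla g,\nabla h\rangle-\bb(g,h,V(t))+\bb(V(t),g,h),\qquad g,h\in H^1_\sigma .
\]

\begin{definition}\label{def}
A weak solution of \eqref{pert} is a field $w$ which belongs to $C_w([0,T],L^2_\sigma)\cap L^2(0,T;\dot H^1_\sigma)$ for each $T>0$, has $w(0)=w_0$, and satisfies
\begin{equation}\label{weak}
\langle w(t),\vf(t)\rangle+\int_s^t\big[a_\tau(w,\vf)+\bb(w,w,\vf)\big]\ud\tau=\langle w(s),\vf(s)\rangle+\int_s^t\langle w,\vf_\tau\rangle\ud\tau
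\end{equation}
for all $t\ge s\ge0$ and all $\vf\in C([0,\infty),H^1_\sigma)\cap C^1([0,\infty),L^2_\sigma)$.
\end{definition}

We prove the following result, which contains \cite[Thm.~2.7]{KPS}.

\begin{theorem}\label{main}
Assume \eqref{cont}--\eqref{small}. For each $w_0\in L^2_\sigma$, problem \eqref{pert} has a weak solution satisfying the strong energy inequality
\begin{equation}\label{SEI}
\|w(t)\|_2^2+2(1-\delta)\int_s^t\|\nabla w\|_2^2\ud\tau\le\|w(s)\|_2^2
\end{equation}
for $s=0$ and almost all $s>0$, and for all $t\ge s$. Every weak solution with this property satisfies $\lim_{t\to\infty}\|w(t)\|_2=0$.
\end{theorem}

Theorems \ref{main1} and \ref{main2} follow at once. Indeed, $V$ is locally square integrable by Lemma~\ref{lem:transport}. For smooth, compactly supported, solenoidal $\vf$ we may therefore add \eqref{weak} to the equation for $V$, which gives the equation for $V+w$. The pressure is recovered by de Rham's theorem.

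Section~\ref{sec:hardy} records the properties of $a_t$. The two parts of Theorem~\ref{main} are proved in Sections~\ref{sec:ex} and~\ref{sec:decay}, which can be read independently of each other.

\section{Hardy-type inequalities}\label{sec:hardy}

The first lemma can be skipped by a reader interested only in the spaces of Remark~\ref{rem:b}. Its last step, the form boundedness of a solenoidal Morrey drift, is known (see \cite{MV} for a sharp criterion), and we include a direct proof.

\begin{lemma}\label{lem:transport}
Let $t>0$ and $W=V(t)$. Then $\|W\|_{L^2(B)}\le Cr^{1/2}$ for every ball $B$ of radius $r$, and \eqref{transport} holds for all $g,h\in C_c^\infty(\R^3)^3$.
\end{lemma}

\begin{proof}
{\it Step 1: $W$ vanishes at infinity on average.} The fields $q^k=(1+|x|^2)^{-1}e_k\times x$ belong to $\dot H^1_\sigma$, and
\[
(q^k\cdot\nabla)q^l=(1+|x|^2)^{-2}(x_le_k-\delta_{kl}x).
\]
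Linear combinations of these nine fields give each $(1+|x|^2)^{-2}x_le_k$. Since the integrals in \eqref{hardy} exist, $|x|^{-3}|W|$ is integrable outside $B_1$. By dominated convergence, $R^{-3}\int_{B_R}|W|\ud x\to0$ as $R\to\infty$.

{\it Step 2: the local bound.} Let $B$ have center $x_0$ and radius $r$, and let $G\in C_c^\infty(B)^3$. Put
\[
g^k=\tfrac12\curl\big(\theta_r(x-x_0)\,e_k\times(x-x_0)\big),\qquad h^k=\curl(e_k\times G).
\]
Then $g^k=e_k$ on $B$, $\|\nabla g^k\|_2\le Cr^{1/2}$ and $\|\nabla h^k\|_2\le C\|\Delta G\|_2$. Moreover, $\sum_k(g^k\cdot\nabla)h^k=\curl\curl G=\nabla\dv G-\Delta G$. As $\dv W=0$, inequality \eqref{hardy} gives
\begin{equation}\label{lap}
|\langle W,\Delta G\rangle|\le Cr^{1/2}\|\Delta G\|_2 .
\end{equation}

Now let $f\in C_c^\infty(B)^3$, and set $f_0=f$ and $f_j=\rho_{2^jr}*f$ for $j\ge1$. Young's inequality gives $\|f_j\|_2\le C2^{-3j/2}\|f\|_2$. By Newton's theorem on radial masses, the Newtonian potential of $f_j-f_{j+1}$ is supported in the ball of center $x_0$ and radius $2^{j+2}r$. Applying \eqref{lap} in that ball, we get
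\[
|\langle W,f_j-f_{j+1}\rangle|\le C2^{-j}r^{1/2}\|f\|_2 .
\]
Since $\langle W,f_j\rangle\to0$ by Step 1, summing over $j$ gives $|\langle W,f\rangle|\le Cr^{1/2}\|f\|_2$. This is the first assertion.

{\it Step 3: the transport term.} Tile $\R^3$ by cubes $Q$ of side $1/\lambda$. Step 2 and the rescaled embedding $H^2(Q)\subset L^\infty(Q)$ give
\[
\int_{\R^3}|W|^2|f|^2\ud x\le C\lambda^{-1}\sum_Q\sup_Q|f|^2\le C\sum_{m=0}^2\lambda^{2-2m}\|\nabla^mf\|_2^2 .
\]
In particular, $\bb(W,\cdot,\cdot)$ is continuous on $H^3\times H^3$, and it is antisymmetric there by density. Write $g=\sum_{j\in\mathbb Z}g_j$, where $\widehat{g_j}$ is the restriction of $\widehat g$ to $\{2^j\le|\xi|<2^{j+1}\}$, and decompose $h$ in the same way. Both series converge in $H^3$. For $j\le k$, the choice $f=\nabla g_j$, $\lambda=2^j$ yields
\[
|\bb(W,g_j,h_k)|\le C2^j\|\nabla g_j\|_2\|h_k\|_2\le C2^{-|j-k|}\|\nabla g_j\|_2\|\nabla h_k\|_2 .
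\]
By antisymmetry, the last bound also holds for $j>k$. Summing over $j$ and $k$ with the Schwarz inequality gives \eqref{transport}.
\end{proof}

\begin{corollary}\label{cor:form}
For $g,h\in H^1_\sigma$, the function $t\mapsto a_t(g,h)$ is continuous on $(0,\infty)$, and
\begin{equation}\label{form}
|a_t(g,h)|\le C\|\nabla g\|_2\|\nabla h\|_2,\qquad a_t(g,g)\ge(1-\delta)\|\nabla g\|_2^2 .
\end{equation}
If the support of $g$ is compact and disjoint from that of $h$, then $a_t(g,h)=0$.
\end{corollary}

\begin{proof}
The bounds follow from \eqref{hardy}, \eqref{transport} and $\bb(V,g,g)=0$. Continuity in $t$ holds for $g,h\in C^\infty_{c,\sigma}$ by \eqref{cont}, and in general by density. For the last claim, mollify $g$. Since $V(t)\in L^2_{loc}$, the number $a_t(J_ng,h)$ is a sum of ordinary integrals, and their integrands vanish for large $n$. Let $n\to\infty$.
\end{proof}

We shall use two elementary estimates involving $N(v)=\|\nabla v\|_2+\|v\|_4^2$. First, by \eqref{form} and H\"older's inequality, for $v,\vf\in H^1_\sigma$,
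\begin{equation}\label{N1}
|a_t(v,\vf)|+|\bb(f,\vf,v)|\le CN(v)\|\nabla\vf\|_2\qquad\text{if }\|f\|_4\le\|v\|_4 .
\end{equation}
Second, suppose that $w$ satisfies \eqref{SEI} with $s=0$. Then $w$ is bounded in $L^2$ and $\int_0^\infty\|\nabla w\|_2^2\ud\tau\le C$. The inequality $\|w\|_4^2\le C\|w\|_2^{1/2}\|\nabla w\|_2^{3/2}$ and H\"older's inequality in time give
\begin{equation}\label{N2}
\int_s^tN(w)\ud\tau\le C\big((t-s)^{1/2}+(t-s)^{1/4}\big)\qquad\text{for all }t\ge s\ge0 .
\end{equation}

\section{Existence of weak solutions}\label{sec:ex}

Let $\W_T=L^2(0,T;H^1_\sigma)\cap H^1(0,T;(H^1_\sigma)^*)$. We recall the standard linear theory of Lions \cite{Li}; see also \cite[Ch.~XVIII]{DL}. The space $\W_T$ embeds in $C([0,T],L^2_\sigma)$, and $C^1([0,T],H^1_\sigma)$ is dense in it. Consequently, for $v,\vf\in\W_T$,
\begin{equation}\label{chain}
\frac{\rm d}{{\rm d}t}\langle v,\vf\rangle=\langle v',\vf\rangle+\langle\vf',v\rangle,\qquad
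\frac{\rm d}{{\rm d}t}\int_{\R^3}\chi_R|v|^2\ud x=2\langle v',\P(\chi_Rv)\rangle,
\end{equation}
and the differentiated functions are absolutely continuous. If the forms $a_t$ are measurable in $t$ and satisfy \eqref{form}, then for all $w_0\in L^2_\sigma$ and $f\in L^2(0,T;(H^1_\sigma)^*)$ there is a unique $w\in\W_T$ with $w(0)=w_0$ and $w'+a_t(w,\cdot)=f$ for almost all $t$.

\begin{lemma}\label{lem:approx}
For each $n\ge1$ there is a field $w_n$, belonging to $\W_T$ for all $T$, such that $w_n(0)=w_0$ and, for almost all $t$,
\begin{equation}\label{approx}
\langle w_n',\vf\rangle+a_t(w_n,\vf)=\bb(J_nw_n,\vf,w_n)\qquad\text{for all }\vf\in H^1_\sigma .
\end{equation}
It satisfies \eqref{SEI} for all $t\ge s\ge0$.
\end{lemma}

\begin{proof}
Let $Y=C([0,T],L^2_\sigma)$. For $v\in Y$, let $\Phi(v)$ solve the linear problem with datum $w_0$ and right-hand side $\vf\mapsto\bb(J_nv,\vf,v)$. Since $\|J_nv\|_\infty\le C_n\|v\|_2$, the energy estimate for the linear problem gives
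\begin{align*}
\|\Phi(v)\|_Y&\le\|w_0\|_2+C_n\sqrt T\,\|v\|_Y^2,\\
\|\Phi(v)-\Phi(\tilde v)\|_Y&\le C_n\sqrt T\,\big(\|v\|_Y+\|\tilde v\|_Y\big)\|v-\tilde v\|_Y .
\end{align*}
Thus $\Phi$ is a contraction of the ball of radius $\|w_0\|_2+1$ in $Y$, for some $T>0$ depending only on $n$, $\delta$ and an upper bound for $\|w_0\|_2$. Its fixed point solves \eqref{approx}. Taking $\vf=w_n$ and using $\bb(J_nw_n,w_n,w_n)=0$ and \eqref{form}, we get \eqref{SEI}. In particular, $\|w_n(t)\|_2\le\|w_0\|_2$, so the construction can be repeated with a fixed time step.
\end{proof}

By \eqref{approx} and \eqref{N1},
\begin{equation}\label{deriv}
|\langle w_n',\vf\rangle|\le CN(w_n)\|\nabla\vf\|_2\qquad\text{for all }\vf\in H^1_\sigma .
\end{equation}

To keep \eqref{SEI} in the limit for $s>0$, we must show that no energy escapes to spatial infinity. We use a solenoidal cut-off, so that the pressure never appears and \eqref{form} applies.

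\begin{lemma}\label{lem:tail}
For each $T>0$,
\[
\lim_{R\to\infty}\ \sup_n\ \sup_{0\le t\le T}\int_{|x|>R}|w_n(x,t)|^2\ud x=0 .
\]
\end{lemma}

\begin{proof}
Let $R\ge1$ and $v=w_n(t)\in H^1_\sigma$. The potential $\psi=\curl(-\Delta)^{-1}v$ satisfies $\curl\psi=v$ and $\|\psi\|_6\le C\|\nabla\psi\|_2=C\|v\|_2$. Define
\[
z_R=v-\curl(\theta_R\psi)=\chi_Rv-\eta_R,\qquad\text{where }\eta_R=\nabla\theta_R\times\psi .
\]
Then $z_R\in H^1_\sigma$ vanishes in $B_R$ and equals $v$ outside $B_{2R}$. Also,
\begin{equation}\label{eta}
\|\nabla\eta_R\|_2\le C\big(\|\nabla^2\theta_R\|_3\|\psi\|_6+\|\nabla\theta_R\|_\infty\|\nabla\psi\|_2\big)\le C/R .
\end{equation}
By \eqref{chain} and by \eqref{approx} with $\vf=z_R$,
\begin{equation}\label{loc}
\frac12\frac{\rm d}{{\rm d}t}\int_{\R^3}\chi_R|w_n|^2\ud x=\langle w_n',\P\eta_R\rangle+\bb(J_nv,z_R,v)-a_t(v,z_R).
\end{equation}

The first term on the right is at most $CN(v)/R$, by \eqref{deriv} and \eqref{eta}. So is the second, because
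\[
\bb(J_nv,z_R,v)=\frac12\int_{\R^3}|v|^2\,J_nv\cdot\nabla\chi_R\ud x-\bb(J_nv,\eta_R,v).
\]
For the third, note that $v-z_{R/4}$ is supported in $\overline{B_{R/2}}$, away from the support of $z_R$. Corollary~\ref{cor:form} therefore gives
\[
-a_t(v,z_R)=-a_t(z_{R/4},z_R)\le-a_t(z_{R/4}-z_R,z_R)\le C\|\nabla(z_{R/4}-z_R)\|_2\|\nabla z_R\|_2 .
\]
The function $\chi_{R/4}-\chi_R$ vanishes outside the annulus $A_R=\{R/4<|x|<2R\}$. Hence \eqref{eta} yields
\[
\|\nabla(z_{R/4}-z_R)\|_2\le\|\nabla v\|_{L^2(A_R)}+C/R,\qquad\|\nabla z_R\|_2\le\|\nabla v\|_2+C/R .
\]
Integrating \eqref{loc} and using \eqref{N2} and \eqref{SEI}, we obtain for $t\le T$
\[
\int_{|x|>2R}|w_n(t)|^2\ud x\le\int_{|x|>R}|w_0|^2\ud x+\frac{C_T}R+C\Big(\int_0^T\!\!\int_{A_R}|\nabla w_n|^2\ud x\ud\tau\Big)^{1/2}.
\]

Fix an integer $m\ge1$. The $m$ annuli $A_R$ with $R=8^{m+1},\dots,8^{2m}$ are disjoint. So for each $n$, the double integral is at most $C/m$ for one of them. Consequently, for all $n$ and all $t\le T$,
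\[
\int_{|x|>2\cdot8^{2m}}|w_n(t)|^2\ud x\le\int_{|x|>8^m}|w_0|^2\ud x+C_T8^{-m}+Cm^{-1/2}.
\]
The right-hand side tends to zero as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}. First part: existence]
For each $\vf\in H^1_\sigma$, the functions $\langle w_n(\cdot),\vf\rangle$ are bounded and, by \eqref{deriv} and \eqref{N2}, equicontinuous. The Arzel\`a--Ascoli theorem, a diagonal argument and \eqref{SEI} give a subsequence and a field $w\in C_w([0,\infty),L^2_\sigma)$ such that
\begin{equation}\label{conv}
w_n(t)\rightharpoonup w(t)\ \text{ in }L^2\text{ for all }t\ge0,\qquad
w_n\rightharpoonup w\ \text{ in }L^2(0,T;H^1_\sigma)\text{ for all }T .
\end{equation}

For fixed $k$, the functions $J_k(w_n-w)$ tend to zero pointwise and boundedly as $n\to\infty$. Since $\|f-J_kf\|_2\le k^{-1}\|\nabla f\|_2$, it follows that $w_n\to w$ in $L^2(B_R\times(0,T))$ for all $R$ and $T$. By Lemma~\ref{lem:tail}, $w_n\to w$ in $L^2(0,T;L^2(\R^3))$. Interpolating with the bound in $L^2(0,T;L^6)$, we see that $w_n$, and hence also $J_nw_n$, converge to $w$ in $L^2(0,T;L^4)$.

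A test function $\vf$ from Definition~\ref{def} lies in $\W_T$, so \eqref{chain} and \eqref{approx} give
\[
\langle w_n,\vf\rangle\Big|_s^t=\int_s^t\big[\langle w_n,\vf_\tau\rangle-a_\tau(w_n,\vf)+\bb(J_nw_n,\vf,w_n)\big]\ud\tau .
\]
The linear terms converge by \eqref{conv}. The last term converges because $J_nw_n\otimes w_n\to w\otimes w$ in $L^1(0,T;L^2)$ and $\nabla\vf\in L^\infty(0,T;L^2)$. As $\bb(w,\vf,w)=-\bb(w,w,\vf)$, we obtain \eqref{weak}.

Along a further subsequence, $\|w_n(s)\|_2\to\|w(s)\|_2$ for almost all $s>0$, and trivially for $s=0$. For such $s$ and every $t\ge s$, inequality \eqref{SEI} passes from $w_n$ to $w$ by \eqref{conv} and weak lower semicontinuity.
\end{proof}

\section{Asymptotic stability of weak solutions}\label{sec:decay}

\begin{proof}[Proof of Theorem \ref{main}. Second part: decay]
Let $w$ be any weak solution satisfying \eqref{SEI}. Take $s=0$ and a time-independent $\vf\in H^1_\sigma$ in \eqref{weak}. By \eqref{N1} and \eqref{N2},
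\begin{equation}\label{key}
|\langle w(t)-w_0,\vf\rangle|\le C\sqrt t\,\|\nabla\vf\|_2\qquad\text{for all }t\ge1 .
\end{equation}

Since $\int_1^\infty\|\nabla w\|_2^2\ud t<\infty$ and $\int_1^\infty t^{-1}\ud t=\infty$, there are times $t_k\ge1$ with $t_k\to\infty$ such that $w(t_k)\in H^1_\sigma$, inequality \eqref{SEI} holds with $s=t_k$, and
\[
t_k\|\nabla w(t_k)\|_2^2\to0 .
\]
The sequence $w(t_k)$ is bounded in $L^2$, and it tends to zero in $L^6$ by Sobolev's inequality. Hence it tends to zero weakly in $L^2$. Choosing $t=t_k$ and $\vf=w(t_k)$ in \eqref{key}, we find
\[
\|w(t_k)\|_2^2\le\langle w_0,w(t_k)\rangle+C\sqrt{t_k}\,\|\nabla w(t_k)\|_2\longrightarrow0 .
\]
Finally, \eqref{SEI} gives $\|w(t)\|_2\le\|w(t_k)\|_2$ for all $t\ge t_k$. Thus $\|w(t)\|_2\to0$ as $t\to\infty$.
\end{proof}

\begin{rem}
This section used only \eqref{SEI}, the first bound in \eqref{form}, and Sobolev's inequality. The argument therefore applies verbatim in any open set $\Omega\subset\R^3$, with $L^2_\sigma$ and $H^1_\sigma$ taken to be the closures of $C^\infty_{c,\sigma}(\Omega)$. The bound on $a_t$ holds there whenever $V\in L^\infty(0,\infty;L^{3,\infty}(\Omega))$. In particular, the stability theorem of \cite{BP} for non-stationary flows remains true without its admissibility condition on the domain. We make no claim about the existence of solutions satisfying \eqref{SEI} in an arbitrary $\Omega$.
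\end{rem}

\end{document}
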